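\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\res}{res}
\newcommand{\bh}{\mathbf h}
\newcommand{\bk}{\mathbf k}
\newcommand{\bq}{\mathbf q}
\newcommand{\bo}{\mathbf o}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}

\title{\bfseries Overlaps of Separation of Variables Bases in Any Rank\\
and Any Finite-Dimensional Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
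\maketitle

\begin{abstract}
Maillet, Niccoli and Vignoli proved that the left and right separation of
variables (SoV) bases of the fundamental $gl_3$ chain are pseudo-orthogonal.
They described the off-diagonal overlaps by a recursion, which they left
unsolved. We treat rational $gl_n$ chains for all $n$, with an arbitrary
finite-dimensional irreducible representation at each site and any invertible
cyclic twist. We prove that the overlap matrix is triangular and independent
of the twist. We give explicit finite formulae for all its entries and for its
inverse, the SoV measure. For $gl_3$, in all representations, each overlap is
either zero or the square of one Izergin determinant times an explicit product,
and we determine exactly which overlaps vanish identically. For the fundamental
representation this solves the recursion.
\end{abstract}

\tableofcontents

\section{Introduction}

Sklyanin's separation of variables (SoV) \cite{Skl} reduces the spectral
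problem of an integrable chain to one-dimensional difference equations. In
higher rank, following \cite{GLS}, Maillet and Niccoli \cite{MN} showed that
separating bases can be generated from a reference state by the conserved
charges. Ryan and Volin \cite{RV1,RV2} constructed such a basis for rational
$gl_n$ chains in all finite-dimensional irreducible representations.

To compute matrix elements one needs a co-vector basis $\langle\bh|$, a vector
basis $|\bk\rangle$, and the matrices
\begin{equation}
\cN_{\bh,\bk}=\langle\bh|\bk\rangle,\qquad \cM=\cN^{-1}.
\end{equation}
The second is the \emph{SoV measure}. Both are diagonal in rank one, but not
in higher rank.

For the fundamental $gl_3$ chain, Maillet, Niccoli and Vignoli
\cite[Theorem 3.1]{MNV} computed the diagonal of $\cN$. They proved that an
off-diagonal entry vanishes unless $\bh\in\{0,1,2\}^N$ arises from $\bk$ by
turning $r$ pairs $(1,1)$ into pairs $(0,2)$. They evaluated these entries for
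$r=1$ and characterized the others, and the measure, by recursions.

A different route is the functional SoV of \cite{CGL,GLRV}, which extracts
$\cM$ from the Baxter equations. With it, Gromov, Levkovich-Maslyuk and Ryan
\cite{GLR} wrote the measure in any rank as a twist-independent sum of products
of Vandermonde determinants, for the spin $s$ family of highest weights, which
contains the one-row Young diagrams; see also \cite{GPR} and the review
\cite{LM}. We know of no formula for the measure for general highest weights.
Nor do we know of a closed formula for the overlaps themselves, even in the
case of \cite{MNV}.

This paper has three results.
\begin{itemize}
\item For all $n$ and all highest weights, we prove pseudo-orthogonality and
compute the diagonal overlaps and the SoV measure (Theorem \ref{thm:main}).
\item In the same generality, we write every overlap as a finite sum of
products of $n-1$ determinants, with no recursion or matrix inversion
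(Theorem \ref{thm:paths}).
\item For $gl_3$ and all highest weights, we reduce this sum to one squared
Izergin determinant and find the exact support of $\cN$
(Theorem \ref{thm:gl3}). This gives all the coefficients of \cite{MNV} in
closed form (Corollary \ref{cor:fund}).
\end{itemize}

Several of our tools come from earlier work. Wave functions made of Slater
determinants along the diagonals of Gelfand--Tsetlin patterns, the companion
twist and the Gelfand--Tsetlin limit are used as in \cite{RV1,RV2}. Our
determinant \eqref{Phi} extends those of \cite{CGL,GLRV,GLR}. We build it from
solutions of the Baxter equation on the lattices of the inhomogeneities, as in
\cite{TV} for $gl_2$; their existence is a local counterpart of \cite{MTV}.
We handle it as an operator determinant of multiparameter spectral theory
\cite{Atk} and as a Bezoutian \cite{SS}.

Section \ref{sec:bases} constructs the bases. Section \ref{sec:general}
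contains the results valid in any rank, and Section \ref{sec:gl3} treats
$gl_3$. The longer proofs are in four appendices.

\section{SoV bases for finite-dimensional representations of the $gl_n$
Yang--Baxter algebra}\label{sec:bases}

\subsection{Transfer matrices and Gelfand--Tsetlin patterns}

Let $n\ge2$ and $\cH=\bigotimes_{a=1}^N\mathcal V_{\lambda^a}$, where
$\mathcal V_{\lambda^a}$ is the irreducible $gl_n$-module with highest weight
$\lambda^a$ and generators $E^a_{ij}$. After shifting the inhomogeneities
$\xi_a$ we may take the $\lambda^a$ to be partitions. We rescale the parameter
$\eta$ of \cite{MNV} to $1$ and assume throughout that
\begin{equation}\label{generic}
\xi_a-\xi_b\notin\mathbb Z\qquad(a\ne b).
\end{equation}
The twist $K$ is invertible and \emph{cyclic}: each eigenvalue has a single
Jordan block. This is called simple spectrum in \cite{MNV}. Put
\begin{gather}
\mathcal L_a(u)=u-\xi_a+\Omega_a,\quad
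\Omega_a=\sum_{i,j}e_{ij}\otimes E^a_{ji},\quad
M(u)=K\mathcal L_N(u)\cdots\mathcal L_1(u),\\
T_m(u)=\tr\big[P^-_{1\dots m}M_1(u)M_2(u-1)\cdots M_m(u-m+1)\big],\qquad T_0=1,
\end{gather}
where $P^-$ and $P^+$ denote the antisymmetrizer and the symmetrizer. The
$T_m(u)$ commute \cite{Mol}. Let $\cB\subset\operatorname{End}\cH$ be the
unital algebra they generate.

We work with $\tau_m=T_{n-m}/\det K$, and set $\tau_m=0$ for
$m\notin\{0,\dots,n\}$. Let $d_m=N(n-m)$ and $\chi_m=\tr\Lambda^mK^{-1}$.
Then $\tau_n=\chi_n$, the quantum determinant gives
\begin{equation}
\tau_0(u)=\prod_{a=1}^N\prod_{i=1}^n(u-\ell^a_i),\qquad
\ell^a_i=\xi_a-\lambda^a_i+i-1,
\end{equation}
and $\cB$ is generated by the operators $t_{m,c}$ defined by
\begin{equation}
\tau_m(u)=\chi_mu^{d_m}+\sum_{c=0}^{d_m-1}t_{m,c}\,u^c,\qquad 1\le m\le n-1.
\end{equation}
We give $t_{m,c}$ \emph{degree} $m$. Each lattice $\xi_a+\mathbb Z$ is ordered
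like $\mathbb Z$, so that $\ell^a_1<\dots<\ell^a_n$. Intervals are lattice
intervals. We drop the index $a$ when the site is fixed.

A \emph{node} is a triple $p=(a,i,j)$ with $1\le i<j\le n$, and its
\emph{level} is $m_p=j-i$. There are $d_m$ nodes of level $m$. We fix an order
of the nodes in which the level is non-decreasing, and we order the pairs
$(m,c)$ lexicographically. An \emph{array} $x$ assigns to each node a point
$x_p=x^a_{ij}\in\xi_a+\mathbb Z$. A \emph{pattern} $\bh$ is an array $x(\bh)$
such that
\begin{equation}\label{interlace}
x_{i,j-1}\le x_{ij}<x_{i+1,j},\qquad\text{where } x_{ii}=\ell_i .
\end{equation}
Equivalently, the array $y_p(\bh)=x_p(\bh)+m_p$ satisfies
$y_{i,j-1}<y_{ij}\le y_{i+1,j}$, with $y_{ii}=\ell_i$. The substitution
$x^a_{ij}=\xi_a-\lambda^a_{n-j+i,\,i}+i-1$ identifies patterns with $N$-tuples
of Gelfand--Tsetlin patterns, so there are $\dim\cH$ of them. With
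$V(u_1,u_2,\dots)=\prod_{s<t}(u_t-u_s)$, we set
\begin{equation}
\pi_m^{\bh}(u)=\prod_{m_p=m}(u-x_p(\bh)),\quad
V_m(\bh)=V\big((x_p(\bh))_{m_p=m}\big),\quad
|\bh|=\sum_{p=(a,i,j)}(x_p(\bh)-\ell^a_i).
\end{equation}
By \eqref{generic} and \eqref{interlace}, $V_m(\bh)\neq0$. We have
$0\le|\bh|\le\mathsf d:=\sum_a\sum_{i<j}(\lambda^a_i-\lambda^a_j)$, and each
bound is attained by exactly one pattern. We write $\bo$ for the pattern with
$|\bo|=0$.

\begin{proposition}[\cite{Mol}, {\cite[Section 3.1]{RV2}}]\label{prop:GT}
Let $\chi_m=\delta^{m^2}e^{\mathrm i\theta_m}$ for $1\le m\le n$. For small
$\delta>0$, the algebra $\cB$ has $\dim\cH$ distinct characters. They are
labelled by the patterns $\bq$, in such a way that the value of
$\tau_m(u)/\chi_m$ tends to $\pi^{\bq}_m(u)$ as $\delta\to0$, uniformly in the
real $\theta_m$.
\end{proposition}

Indeed, the eigenvalues of $K^{-1}$ are asymptotic to $\chi_m/\chi_{m-1}$. In a
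frame where $K$ is diagonal, the $\tau_m/\chi_m$ therefore tend to the
principal quantum minors of the untwisted monodromy matrix, whose joint
eigenvalues are the $\pi_m^{\bq}$.

\subsection{Construction of the co-vector and vector bases}

Let $D$ be the shift, $Du=(u+1)D$. The Baxter operator
$\cO=\sum_m\tau_m(u)D^m$ has a formal two-sided inverse
$\sum_{s\ge0}H_s(u)D^s$:
\begin{equation}\label{inverse}
\sum_m\tau_m(u)H_{s-m}(u+m)=\sum_mH_{s-m}(u)\,\tau_m(u+s-m)=\delta_{s,0},
\end{equation}
where $H_s=0$ for $s<0$. Thus $H_0=1/\tau_0$, and $H_s$ is a polynomial of
degree at most $s$ in the $t_{m,c}$, with coefficients rational in $u$. The
next lemma is proved in Appendix \ref{app:poles}.

\begin{lemma}\label{lem:poles}
The operator-valued functions $H_s(u)$ have only simple poles.
\end{lemma}

For $x,y\in\xi_a+\mathbb Z$ define the conserved charges
\begin{equation}\label{fg}
\mathsf f^a_i(x)=\tau_0'(\ell^a_i)\res_{u=\ell^a_i}H_{x-\ell^a_i}(u),\qquad
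\mathsf g^a_j(y)=\tau_0'(\ell^a_j)\res_{u=y}H_{\ell^a_j-y}(u),
\end{equation}
and the kernel $\cO(x,y)=\tau_{y-x}(x)$. Since the poles are simple, taking
residues in \eqref{inverse} gives the Baxter equations
\begin{equation}\label{Baxter}
\sum_x\mathsf f^a_i(x)\,\cO(x,y)=0,\qquad \sum_y\cO(x,y)\,\mathsf g^a_j(y)=0.
\end{equation}

More generally, we consider \emph{flagged families} $f=(f^a_i)$ and
$g=(g^a_j)$. These are functions on $\xi_a+\mathbb Z$, with values in a
commutative algebra, such that
\[
f_i(x)=0\ \ (x<\ell_i),\qquad g_j(y)=0\ \ (y>\ell_j),\qquad
f_i(\ell_i)=g_j(\ell_j)=1 .
\]
The families \eqref{fg} are flagged. Put
\begin{equation}\label{XY}
X_\bh(f)=\prod_{a}\prod_{j=2}^n\ \det_{i,i'<j}f^a_{i'}\big(x^a_{ij}(\bh)\big),
\qquad
Y_\bk(g)=\prod_a\prod_{i=1}^{n-1}\ \det_{j,j'>i}g^a_{j'}\big(y^a_{ij}(\bk)\big).
\end{equation}
We abbreviate $X_\bh=X_\bh(\mathsf f)$ and $Y_\bk=Y_\bk(\mathsf g)$. Then
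\begin{equation}\label{degrees}
X_\bo=1,\qquad \deg X_\bh\le|\bh|,\qquad \deg Y_\bk\le\mathsf d-|\bk| .
\end{equation}

Since $K$ is cyclic, we can choose the basis of $\mathbb C^n$ so that
$K^{-1}e_i=e_{i+1}$ for $i<n$. In this frame, let $|R\rangle$ be the tensor
product of the highest weight vectors. Let $\langle L|$ be a non-zero co-vector
that vanishes on all weight spaces of $\cH$ except the lowest one. Define
\begin{equation}\label{bases}
\langle\bh|=\langle L|X_\bh,\qquad|\bk\rangle=Y_\bk|R\rangle .
\end{equation}
On these states, the wave functions of the transfer matrix eigenvectors and
eigenco-vectors have the factorized form \eqref{XY}. For the fundamental $gl_3$
chain they are generated by the same charges as the bases of \cite{MNV}, up to
normalization; see Section \ref{sec:fund}.

\section{Scalar products of the SoV bases in any rank}\label{sec:general}

\subsection{Pseudo-orthogonality and the SoV measure}

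For an array $x$ let $s_r(x)=\sum_{m_p\ge r}x_p$. Two such sums with the same
$r$ differ by an integer, so they can be compared. Write $\bh\prec\bk$ if
\begin{equation}\label{order}
|\bh|=|\bk|\quad\text{and}\quad s_r(x(\bh))\le s_r(x(\bk))\quad(2\le r\le n-1),
\end{equation}
with at least one strict inequality. A matrix is \emph{triangular} if its entry
$(\bh,\bk)$ vanishes unless $\bh=\bk$ or $\bh\prec\bk$. The first condition in
\eqref{order} is the conservation of the SoV charge of \cite{GLRV}.

Let $S_I$ be the group of permutations of the nodes $(a,i,j)$ that preserve $a$
and $i$, and $S_J$ the group of those that preserve $a$ and $j$. For two arrays
put
\begin{equation}
\Delta(x,y)=\det\big[\delta_{y_p-x_p,\,m}\;x_p^{\,c}\big]_{p,(m,c)} .
\end{equation}
This vanishes unless $(y_p-x_p)_p$ is a rearrangement of $(m_p)_p$. In that
case it equals $\prod_mV\big((x_p)_{y_p-x_p=m}\big)$, times the sign of the
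shuffle that sorts the nodes by $y_p-x_p$. Summing over the distinct elements
of two orbits, we define
\begin{equation}\label{Mhat}
\widehat\cM_{\bk,\bh}=\sum_{x\in S_I\,x(\bh)}\ \sum_{y\in S_J\,y(\bk)}\Delta(x,y).
\end{equation}
We also need the integer matrices
\begin{equation}
U_{\bh,\bh'}=\sum_{\substack{\sigma\in S_J\\ \sigma x(\bh)\in S_I\,x(\bh')}}\sgn\sigma,
\qquad
\tilde U_{\bk,\bk'}=\sum_{\substack{\sigma\in S_I\\ \sigma y(\bk')\in S_J\,y(\bk)}}\sgn\sigma .
\end{equation}
They are tensor products of one-site matrices and depend only on the highest
weights.

\begin{theorem}\label{thm:main}
Let the highest weights be arbitrary, let $K$ be invertible and cyclic, and
assume \eqref{generic}. Then the states \eqref{bases} form bases of $\cH^*$
and $\cH$, and $\langle L|$ can be normalized so that the following hold.
\begin{enumerate}
\item[i)] The overlap matrix $\cN$ is triangular and independent of $K$. Its
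diagonal entries are
\begin{equation}\label{diagonal}
\cN_{\bh,\bh}=\prod_{m=1}^{n-1}V_m(\bh)^{-1}.
\end{equation}
\item[ii)] The matrices $U$ and $\tilde U$ are unitriangular, and the SoV
measure is
\begin{equation}\label{measure}
\cM=\tilde U^{-1}\,\widehat\cM\,U^{-1}.
\end{equation}
\end{enumerate}
\end{theorem}

Cyclicity is necessary when $\dim\cH>1$. If $\cB$ has a cyclic vector, its
commutant is commutative. But the centralizer of a non-cyclic $K$ is
non-abelian and commutes with $\cB$, and $sl_n$ acts faithfully on $\cH$.

For the proof, write $\kappa=(m,c)$ and split the Baxter kernel as
\begin{equation}
\cO=\cO_*+\sum_\kappa t_\kappa\cO_\kappa,\qquad
\cO_{m,c}(x,y)=\delta_{y-x,m}\,x^c ,
\end{equation}
so that $\cO_*$ has scalar entries. For a kernel $Q$ that vanishes when $y<x$,
the sum $f_iQg_j=\sum_{x,y}f_i(x)Q(x,y)g_j(y)$ is finite. Define
\begin{equation}\label{Phi}
\Phi(f,g)=\det\big[f^a_i\,\cO_\kappa\,g^a_j\big]_{(a,i,j),\,\kappa}.
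\end{equation}
Let $\Phi_\kappa$ be the same determinant with $\cO_\kappa$ replaced by $\cO_*$
in column $\kappa$. The next lemma is proved in Appendix \ref{app:str}.

\begin{lemma}\label{lem:str}
\begin{enumerate}
\item[a)] $U$ and $\tilde U$ are unitriangular. $\widehat\cM$ is triangular,
with diagonal entries $\prod_mV_m(\bh)$.
\item[b)] For flagged families, $\Phi$ and each $\Phi_\kappa$ are linear
combinations of the $X_\bh(f)Y_\bk(g)$, with coefficients independent of $f$
and $g$. With $\cM$ defined by \eqref{measure},
\begin{equation}\label{expansion}
\Phi(f,g)=\sum_{\bh,\bk}\cM_{\bk,\bh}\,X_\bh(f)\,Y_\bk(g).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define $\cM$ by \eqref{measure}. By Lemma \ref{lem:str}\,a), it suffices to
prove that $\cN\cM=1$.

\emph{Step 1: the $X_\bh$ span $\cB$, and so do the $Y_\bk$.}
Let $g$ be a flagged family whose free values are indeterminates. By
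\eqref{Baxter}, $\mathsf f^a_i\cO g^a_j=0$ for all nodes. Cramer's rule gives
$t_\kappa\Phi(\mathsf f,g)=-\Phi_\kappa(\mathsf f,g)$. Take the coefficient of
the monomial $\prod_pg^a_j(y_p(\bk))$, which occurs in $Y_{\bk'}(g)$ with
coefficient $\tilde U_{\bk,\bk'}$. By Lemma \ref{lem:str}\,b),
$t_\kappa\sum_\bh(\tilde U\cM)_{\bk,\bh}X_\bh$ lies in the span of the
$X_\bh$. Since $\tilde U\cM$ is invertible, this span is an ideal of $\cB$. It
contains $X_\bo=1$, so it is all of $\cB$. Exchanging the roles of $f$ and $g$
gives the same for the $Y_\bk$.

\emph{Step 2: the Bezoutian identity.}
Work in $\cB\otimes\cB$, with $f=\mathsf f\otimes1$ and $g=1\otimes\mathsf g$.
Subtracting the two relations that follow from \eqref{Baxter} gives
$\sum_\kappa(t_\kappa\otimes1-1\otimes t_\kappa)\,f_i^a\cO_\kappa g_j^a=0$ for
all nodes. By Cramer's rule, each $t_\kappa\otimes1-1\otimes t_\kappa$
annihilates $\Phi(f,g)$. Hence
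\begin{equation}\label{Bezout}
(b\otimes1-1\otimes b)\sum_{\bh,\bk}\cM_{\bk,\bh}\,X_\bh\otimes Y_\bk=0
\qquad(b\in\cB).
\end{equation}

\emph{Step 3: the functional $\epsilon(b)=\langle L|b|R\rangle$.}
By formula \eqref{Jacobi} of Appendix \ref{app:poles}, $\tau_m$ is a
$GL_n$-equivariant homogeneous polynomial of degree $m$ in $K^{-1}$. In our
frame, $K^{-1}$ is $\sum_ie_{i+1,i}$ plus an upper triangular matrix. Therefore
$t_{m,c}$ lowers the height of a weight by at most $m$. The highest and lowest
weights of $\cH$ differ in height by $\mathsf d$. So $\epsilon$ vanishes in
degrees less than $\mathsf d$, and by \eqref{degrees}, $\epsilon(Y_\bk)=0$ for
$\bk\ne\bo$.

By \eqref{Jacobi} again, $-t_{1,d_1-1}$ differs by a scalar from
$b_0=\sum_{a,i,j}(K^{-1})_{ij}E^a_{ij}$, so $b_0\in\cB$. With
$F=\sum_{a,i}E^a_{i+1,i}$ we get
$\epsilon(b_0^{\mathsf d})=\langle L|F^{\mathsf d}|R\rangle$. This is non-zero,
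because $|R\rangle$ is a highest weight vector of weight $\mathsf d$ for the
principal $sl_2$. Step 1 now forces $\epsilon(Y_\bo)\ne0$. We normalize
$\langle L|$ by $\epsilon(Y_\bo)=1/\cM_{\bo,\bo}$.

\emph{Step 4: conclusion.}
Apply $1\otimes\epsilon$ to \eqref{Bezout} with $b=X_{\bh'}$. Since
$\cM_{\bo,\bh}=0$ for $\bh\ne\bo$, we obtain
\[
X_{\bh'}=\sum_\bh(\cN\cM)_{\bh',\bh}\,X_\bh .
\]
By Proposition \ref{prop:GT}, $\dim\cB\ge\dim\cH$ for $(\chi_1,\dots,\chi_n)$
in a non-empty open set. There the spanning set $\{X_\bh\}$ is linearly
independent, so $\cN\cM=1$. In our frame $\cN$ is a rational function of the
$\chi_m$, regular for $\chi_n\neq0$. Hence $\cN\cM=1$ for every invertible
cyclic $K$.
\end{proof}

For complex-valued flagged families, define the \emph{separate states}
$|f\rangle$ and $\langle g|$ by $\langle\bh|f\rangle=X_\bh(f)$ and
$\langle g|\bk\rangle=Y_\bk(g)$. Up to normalization they include all
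eigenstates of the transfer matrices. The decomposition
$\mathbb I=\sum|\bk\rangle\cM_{\bk,\bh}\langle\bh|$ and \eqref{expansion} give
the following.

\begin{corollary}
For any two separate states, $\langle g|f\rangle=\Phi(f,g)$.
\end{corollary}

\subsection{Closed form of the overlaps}

Fix a pattern $\bq$ and a node $p=(a,i,j)$. Let
$\cR_p\subset[\ell_i,\ell_j-1]$ and $\cC_p\subset[\ell_i+1,\ell_j]$ each omit
exactly $m_p$ points of $[\ell_i,\ell_j]$. Let $\iota:\cR_p\to\cC_p$ be the
increasing bijection. We call this choice \emph{adapted to} $\bq$ if:
\begin{itemize}
\item $1\le\iota(v)-v\le m_p$ for all $v\in\cR_p$;
\item $x_p(\bq)\in\cR_p$ and $\iota(x_p(\bq))=y_p(\bq)$;
\item $\pi^{\bq}_{\iota(v)-v}(v)\ne0$ for every other $v\in\cR_p$.
\end{itemize}
We check in Appendix \ref{app:paths} that the following choice is always
adapted:
\begin{equation}\label{canonical}
\cR_p=[\ell_i,\ell_j]\setminus\{x_{i+1,j}(\bq),\dots,x_{jj}\},\qquad
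\cC_p=[\ell_i,\ell_j]\setminus\{y_{ii},\dots,y_{i,j-1}(\bq)\}.
\end{equation}

Treat the $\tau_m(v)$ with $1\le m\le n-1$ as independent commuting symbols,
and replace all other $\tau_m$ by zero. For $y\in\cC_p$ and $x\in\cR_p$ define
the sum over paths
\begin{equation}\label{G}
G^{\bq}_p(y,x)=\sum_{s\ge0}(-1)^s
\sum_{\substack{v_0,\dots,v_s\in\cR_p,\ v_t\ne v_{t-1}\\ \iota(v_0)=y,\ v_s=x}}
\frac{\prod_{t=1}^s\tau_{\iota(v_t)-v_{t-1}}(v_{t-1})}
{\prod_{t=0}^s\tau_{\iota(v_t)-v_t}(v_t)} .
\end{equation}
For all other $y,x$ put $G^\bq_p(y,x)=0$. If a monomial
$\mu=\prod_{m,v}\tau_m(v)^{e_m(v)}$ satisfies $\sum_ve_m(v)=-d_m$ for all $m$,
put
\begin{equation}\label{bracket}
[\mu]_\bq=\prod_{m=1}^{n-1}\det\Big[\res_{\zeta=x_p(\bq)}
\zeta^{d_m-s}\rho_m(\zeta)\Big]_{m_p=m,\ 1\le s\le d_m},\qquad
\rho_m(\zeta)=\prod_v(\zeta-v)^{e_m(v)} .
\end{equation}
For all other monomials put $[\mu]_\bq=0$, and extend linearly.

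\begin{theorem}\label{thm:paths}
Under the hypotheses of Theorem \ref{thm:main}, and for any adapted choices,
\begin{equation}\label{pathformula}
\cN_{\bh,\bk}=\sum_\bq\sum_{\sigma\in S_J}\sum_{\sigma'\in S_I}
\sgn\sigma\,\sgn\sigma'\,
\Big[\prod_pG^\bq_p\big(y_{\sigma'(p)}(\bk),\,x_{\sigma(p)}(\bh)\big)\Big]_\bq .
\end{equation}
Only finitely many families of paths contribute.
\end{theorem}

The proof is in Appendix \ref{app:paths}.

\section{Izergin determinants in the $gl_3$ case}\label{sec:gl3}

\subsection{Arbitrary highest weights}

We normalize the Izergin determinant \cite{Ize}, the domain wall partition
function of the rational six-vertex model, as
\begin{equation}
Z_r(z|w)=\frac{\prod_{s,t=1}^r(z_s-w_t)(z_s-w_t+1)}{V(z)V(w)}\,
\det_{1\le s,t\le r}\frac1{(z_s-w_t)(z_s-w_t+1)},\qquad Z_0=1 .
\end{equation}

\begin{theorem}\label{thm:gl3}
Let $n=3$ in Theorem \ref{thm:main}, and write $x=x(\bh)$, $x'=x(\bk)$. The
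overlap $\cN_{\bh,\bk}$ is a non-zero rational function of the inhomogeneities
if and only if $|\bh|=|\bk|$ and, at every site,
\begin{equation}\label{support}
x'_{12}\le x_{12},\qquad x'_{23}\le x_{23},\qquad x_{13}\le x'_{13}.
\end{equation}
In that case let $w_1,\dots,w_r$ be the points of the intervals $[x'_p+1,x_p]$
with $m_p=1$, and $z_1,\dots,z_r$ those of the intervals $[x_p+1,x'_p]$ with
$m_p=2$. Then
\begin{equation}\label{gl3}
\cN_{\bh,\bk}=\frac{(-1)^r}{V_1(\bk)V_2(\bh)}\,
\frac{Z_r(z|w)^2}{\prod_{s,t}(z_s-w_t)(z_s-w_t+1)}
\prod_{s=1}^r\frac{\pi_1^\bk(z_s)\,\pi_2^\bh(w_s-1)}{\pi_1^\bk(w_s)\,\pi_2^\bh(z_s)} .
\end{equation}
\end{theorem}

We use the following identity. Related identities appear in the rank one SoV
analysis of \cite{KMNT}.

\begin{lemma}\label{lem:ize}
Let $I_1,\dots,I_d\subset\mathbb C$ be disjoint finite strings
$I_p=\{b_p,b_p+1,\dots\}$. Let $w_1,\dots,w_r$ be their points other than the
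$b_p$, and let $z_1,\dots,z_r$ be distinct points outside the strings. For
$\rho(\zeta)=\prod_p(\zeta-b_p)^{-1}\prod_s\frac{\zeta-z_s}{\zeta-w_s}$,
\[
\det_{p,s}\Big[\sum_{v\in I_p}\res_{\zeta=v}\zeta^{d-s}\rho(\zeta)\Big]
=\frac1{V(b)}\prod_{p,s}\frac{z_s-b_p}{w_s-b_p}\cdot
\frac{\det\big[(z_s-w_t)^{-1}(z_s-w_t+1)^{-1}\big]}{\det\big[(z_s-w_t)^{-1}\big]} .
\]
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the span of the functions $1/(\zeta-v)$,
$v\in\bigcup I_p$. Consider on $\mathcal F$ the linear forms
$\alpha_p=\sum_{v\in I_p}\res_v$ and $\beta_p=\res_{b_p}$, and the evaluations
$\gamma_s$ at $z_s$. The common kernel of the $\gamma_s$ has the basis
$\zeta^{d-s}\rho$, $1\le s\le d$. On this basis, $\bigwedge\alpha_p$ gives the
left-hand side, and $\bigwedge\beta_p$ gives the prefactor on the right.

The ratio of these two numbers equals the ratio of the top forms
$\bigwedge\alpha_p\wedge\bigwedge\gamma_s$ and
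$\bigwedge\beta_p\wedge\bigwedge\gamma_s$ on $\mathcal F$. On the basis
$1/(\zeta-b_p)$, $1/(\zeta-w_t)$, the second form gives the Cauchy determinant.
To evaluate the first, replace $1/(\zeta-w_t)$ by
$1/(\zeta-w_t)-1/(\zeta-w_t+1)$. This change of basis is unitriangular, and all
$\alpha_p$ vanish on the new functions. The result is the determinant in the
numerator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gl3}]
For $n=3$ the choice $\cR_p=[\ell_i,\ell_j-m_p]$, $\cC_p=\cR_p+m_p$ is adapted
to every $\bq$. The paths in \eqref{G} then move by unit steps, upwards at
level $1$ and downwards at level $2$. So the only non-zero values are
\begin{align*}
G_p(u'+1,u)&=(-1)^{u-u'}\prod_{v=u'}^{u-1}\tau_2(v)\Big/\prod_{v=u'}^{u}\tau_1(v)
&&(m_p=1,\ u'\le u),\\
G_p(u'+2,u)&=(-1)^{u'-u}\prod_{v=u+1}^{u'}\tau_1(v)\Big/\prod_{v=u}^{u'}\tau_2(v)
&&(m_p=2,\ u\le u'),
\end{align*}
with $u,u'\in\cR_p$.

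If $\sigma$ exchanges the nodes $13$ and $23$ of a site, a non-zero term in
\eqref{pathformula} requires $x'_{23}\le x_{13}<x_{23}\le x'_{13}$. If $\sigma$
is trivial at that site and $\sigma'$ exchanges $12$ and $13$, it requires
$x'_{13}<x_{12}\le x_{13}<x'_{12}$. Both chains contradict \eqref{interlace}
for $\bk$. Hence $\sigma=\sigma'=1$, and at most one monomial is left. It is
present only under \eqref{support}, and it has the degrees required in
\eqref{bracket} only if $|\bh|=|\bk|$. Its sign is then $(-1)^{2r}=1$, and
\[
\rho_1(\zeta)=\frac1{\pi_1^\bk(\zeta)}\prod_s\frac{\zeta-z_s}{\zeta-w_s},\qquad
\rho_2(\zeta)=\frac1{\pi_2^\bh(\zeta)}\prod_s\frac{\zeta-w_s+1}{\zeta-z_s}.
\]

Let $I_p$ be the interval with endpoints $x_p$ and $x'_p$. At each site,
\begin{equation}\label{chain}
x'_{12}\le x_{12}\le x_{13}\le x'_{13}<x'_{23}\le x_{23}.
\end{equation}
Hence no zero of $\rho_m$ meets a pole, and every array with entries in the
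$I_p$ is a pattern. Conversely, $\bq$ contributes only if $x_p(\bq)\in I_p$ for
all $p$. The sum over $\bq$ can therefore be taken row by row inside the two
determinants. Apply Lemma \ref{lem:ize} to $\rho_1$, and then to $\rho_2$ with
$(z,w)$ replaced by $(w-1,z)$. The same determinant appears in both numerators.
The product of the two Cauchy determinants is
\[
(-1)^r\,V(z)^2V(w)^2\Big/\prod_{s,t}(z_s-w_t)(z_s-w_t+1).
\]
This proves \eqref{gl3}. By \eqref{chain} and \eqref{generic}, all factors
other than $Z_r$ are finite and non-zero. Appendix \ref{app:nonzero} shows that
$Z_r(z|w)$ does not vanish identically in the $\xi_a$.
\end{proof}

\subsection{The fundamental representation}\label{sec:fund}

Let $\lambda^a=(1,0,0)$ for all $a$. The bases of \cite{MNV} are labelled by
$\{0,1,2\}^N$. Written with round brackets, they are
\[
(\bh|=(\mathbf 1|\prod_aT_2(\xi_a-1)^{\delta_{h_a,0}}\,T_1(\xi_a)^{\delta_{h_a,2}},
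\qquad
|\bk)=\prod_aT_2(\xi_a)^{\delta_{k_a,1}}\,T_1(\xi_a)^{\delta_{k_a,2}}|\mathbf 0),
\]
where $(\bh|\mathbf 0)=\delta_{\bh,\mathbf 0}$. Let $\alpha$ and $\beta$ be
disjoint sets of $r$ sites each, on which $k_a=1$. Let $\bh$ equal $0$ on
$\alpha$, $2$ on $\beta$, and $\bk$ elsewhere. The coefficients of
\cite[Theorem 3.1]{MNV} are defined by
$(\bh|\bk)=(\det K)^r\,C^\bk_\bh\,(\bk|\bk)$.

\begin{corollary}\label{cor:fund}
For every $r$, as an identity of rational functions of the inhomogeneities,
\begin{equation}\label{C}
C^\bk_\bh=\left[\frac{Z_r(\xi_\beta|\xi_\alpha)}
{\prod_{a\in\alpha,\,b\in\beta}(\xi_a-\xi_b+1)}\right]^2
\frac{\prod_{a\in\alpha}\tau_0(\xi_a)\,\omega(\xi_a)}{\prod_{b\in\beta}\omega(\xi_b)},
\end{equation}
where $\xi_\alpha=(\xi_a)_{a\in\alpha}$, $\xi_\beta=(\xi_b)_{b\in\beta}$ and
\[
\omega(u)=\prod_{c=1}^N\frac1{u-\xi_c-1}\prod_{c\notin\alpha\cup\beta}
\frac{u-\xi_c-1+\delta_{h_c,2}}{u-\xi_c+1-\delta_{h_c,0}} .
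\]
\end{corollary}

\begin{proof}
At each site $(\ell_1,\ell_2,\ell_3)=(\xi-1,\xi+1,\xi+2)$. We identify the
label $h\in\{0,1,2\}$ with the pattern
\[
x_{12}=\xi-1+\delta_{h,0},\qquad x_{13}=\xi-\delta_{h,2},\qquad x_{23}=\xi+1 .
\]
By \eqref{Baxter} and the fusion relation
$T_1(\xi)T_2(\xi-1)=\tau_0(\xi)\det K$, we have
$\mathsf f_1(\xi)=-\tau_1(\xi-1)/\tau_0(\xi)=-T_1(\xi)^{-1}$. So the one-site
factor of $X_\bh$ is $(-T_1(\xi))^{h-2}$, and
\[
(\bh|=(\mathbf 2|X_\bh\prod_a(-1)^{\delta_{h_a,1}}\,
\big(\tau_0(\xi_a)\det K\big)^{\delta_{h_a,0}} .
\]
Again by \eqref{Baxter}, the one-site factor of $Y_\bk$ is
$(-1)^k\tau_k(\xi)/\tau_0(\xi)$. So $|\bk)$ is a non-zero multiple of
$Y_\bk|\mathbf 0)$. The functionals $b\mapsto(\mathbf 2|b|\mathbf 0)$ and
$\epsilon$ are proportional, since both vanish on every $X_\bh$ except the one
with $|\bh|=\mathsf d$. Hence
\[
C^\bk_\bh=\frac{\cN_{\bh,\bk}}{\cN_{\bk,\bk}}\prod_{a\in\alpha}\tau_0(\xi_a).
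\]
In \eqref{gl3} we have $w=\xi_\alpha$ and $z=\xi_\beta$. Substituting the
patterns gives
\[
\frac{V_2(\bk)}{V_2(\bh)}
\prod_{s}\frac{\pi_1^\bk(z_s)\,\pi_2^\bh(w_s-1)}{\pi_1^\bk(w_s)\,\pi_2^\bh(z_s)}
=(-1)^r\prod_{a\in\alpha,\,b\in\beta}\frac{(\xi_b-\xi_a)(\xi_b-\xi_a+1)}{(\xi_a-\xi_b+1)^2}
\cdot\frac{\prod_{a\in\alpha}\omega(\xi_a)}{\prod_{b\in\beta}\omega(\xi_b)} .
\]
Together with \eqref{gl3} and \eqref{diagonal}, this is \eqref{C}.
\end{proof}

Since $Z_1=1$, the case $r=1$ is the coefficient computed in \cite{MNV}. For
$r\ge2$ the non-vanishing asserted there must be understood for generic
inhomogeneities: for instance, $Z_2(2,-9\,|\,0,7)=0$.

\section{Conclusions and perspectives}

We have computed the overlap matrix and the SoV measure of rational $gl_n$
chains for all finite-dimensional irreducible representations at the sites. In
rank two the result is a squared Izergin determinant, and its support is known
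exactly. For $n\ge4$, formula \eqref{pathformula} is a signed sum and
\eqref{order} is only a necessary condition for a non-zero off-diagonal entry;
we have not characterized the exact support. Nor have we treated singular
twists, or inhomogeneities that differ by integers.

\appendix

\section{Proof of Lemma \ref{lem:poles}}\label{app:poles}

Put $\mathsf M=M(u)D^{-1}$ and $\mathsf A=\mathsf M^{-1}=M(u+1)^{-1}D$. The
Yang--Baxter relation at difference $1$ gives $P^+\mathsf M_1\mathsf M_2P^-=0$.
Thus $\mathsf M_1\mathsf M_2$ preserves antisymmetric tensors. So does
$\mathsf M_2\mathsf M_1$, and so does its inverse $\mathsf A_1\mathsf A_2$. In
other words, the transpose of $\mathsf A$ is a Manin matrix. Put
\[
\mathsf e_m=\tr P^-_{1\dots m}\mathsf A_1\cdots\mathsf A_m,\qquad
\mathsf h_s=\tr P^+_{1\dots s}\mathsf A_1\cdots\mathsf A_s .
\]
The MacMahon theorem for Manin matrices \cite{MR} states that
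$\sum_m\mathsf e_m$ and $\sum_s(-1)^s\mathsf h_s$ are inverse series.

Multiply the identity
$\mathsf M_1\cdots\mathsf M_nP^-_{1\dots n}=P^-_{1\dots n}T_n(u)D^{-n}$ on the
left by $\mathsf A_m\cdots\mathsf A_1$ and take the trace. The partial traces
of $P^-_{1\dots n}$ produce the same factor $\binom nm^{-1}$ on both sides.
We get $\tau_m(u)D^m=\mathsf e_m\tau_0(u)$, that is,
\begin{equation}\label{Jacobi}
\tau_m(u)=\tau_0(u+m)\tr\big[P^-_{1\dots m}M_1(u+1)^{-1}\cdots M_m(u+m)^{-1}\big].
\end{equation}
Hence $\cO=(\sum_m\mathsf e_m)\,\tau_0(u)$, and
\[
H_s(u)=\frac{(-1)^s}{\tau_0(u)}
\tr\Big[P^+_{1\dots s}\big(M_s(u+s)\cdots M_1(u+1)\big)^{-1}\Big].
\]

On $(\mathbb C^n)^{\otimes s}\otimes\mathcal V_{\lambda^a}$ introduce the
commuting Jucys--Murphy operators $J_k=\Omega_{k,a}+\sum_{l<k}\mathbb P_{lk}$,
where $\mathbb P_{lk}$ is the flip. The operator $J_k$ acts by the content of
the $k$-th box added to $\lambda^a$. So $\Xi_a=\prod_k(u-\xi_a+1+J_k)$ acts on
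the $\mathcal V_\nu$-isotypic component by the scalar
\begin{equation}\label{scalar}
\prod_{i=1}^n\ \prod_{t=1}^{\nu_i-\lambda^a_i}(u-\ell^a_i+t).
\end{equation}
In particular, $\Xi_a$ commutes with $P^+_{1\dots s}$. We have
\[
P^+_{1\dots s}\,(u-\xi_a+1+J_s)=P^+_{1\dots s}\,\mathcal L_{s,a}(u+s)
=P^+_{1\dots s}\,\mathcal L_{s,a}(u+s)\,P^+_{1\dots s-1}.
\]
By induction on $s$,
$P^+\mathcal L_{s,a}(u+s)\cdots\mathcal L_{1,a}(u+1)=\Xi_aP^+$. Therefore
\[
H_s(u)=\frac{(-1)^s}{\tau_0(u)}\,
\tr_{S^s\mathbb C^n}\big[\Xi_1^{-1}\cdots\Xi_N^{-1}\,S^sK^{-1}\big].
\]
By the Pieri rule, the components of
$S^s\mathbb C^n\otimes\mathcal V_{\lambda}$ satisfy
$\nu_i-\lambda_i\le\lambda_{i-1}-\lambda_i<\ell_i-\ell_{i-1}$ for $i\ge2$. So
the zeros of \eqref{scalar} are simple and differ from all the $\ell_i^a$. By
\eqref{generic}, different sites contribute different poles. \qed

\section{Proof of Lemma \ref{lem:str}}\label{app:str}

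\subsection{Triangularity}

Let $v$ be either of the arrays $x(\bh)$, $y(\bh)$. Its entries weakly increase
with the level at fixed $(a,i)$, and weakly decrease with the level at fixed
$(a,j)$. Hence, for all $r$,
\begin{equation}\label{rearr}
s_r(\sigma v)\le s_r(v)\quad(\sigma\in S_I),\qquad
s_r(\sigma v)\ge s_r(v)\quad(\sigma\in S_J).
\end{equation}
Equality holds for $r=1$, and it holds for all $r$ only if $\sigma v=v$.

A term of $U_{\bh,\bh'}$ gives
$s_r(x(\bh))\le s_r(\sigma x(\bh))\le s_r(x(\bh'))$. So either
$\bh\prec\bh'$, or $\bh=\bh'$ and $\sigma x(\bh)=x(\bh)$. In the latter case
$\sigma=1$, because the entries of $x(\bh)$ at fixed $(a,j)$ are distinct. Thus
$U$ is unitriangular. The same argument applies to $\tilde U$, because the
entries of $y(\bk)$ at fixed $(a,i)$ are distinct.

If $\Delta(x,y)\ne0$, then $s_r(y)-s_r(x)\le c_r:=\sum_{m_p\ge r}m_p$.
Equality holds for $r=1$, and it holds for all $r$ only if $y_p-x_p=m_p$ for
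all $p$. A non-zero term of \eqref{Mhat} therefore gives
\[
s_r(x(\bk))=s_r(y(\bk))-c_r\le s_r(y)-c_r\le s_r(x)\le s_r(x(\bh)).
\]
So either $\bk\prec\bh$, or $\bk=\bh$ and $(x,y)=(x(\bh),y(\bh))$. In the
latter case $\Delta(x,y)=\prod_mV_m(\bh)$. This proves a).

\subsection{Expansion of the determinants}

Each of the kernels $Q=\cO_\kappa,\cO_*$ vanishes for $y<x$ and for
$x=y=\ell_j$. Hence $\sum_yQ(x,y)g_j(y)=0$ for $x\ge\ell_j$. The row $(a,i,j)$
of $\Phi$ or $\Phi_\kappa$ is therefore $\sum_{x<\ell_j}f_i(x)\,v_j(x)$, with
row vectors $v_j(x)$ that depend neither on $f$ nor on $i$. Take the exterior
product of the rows with the same $(a,j)$. As a function of $f$, the
determinant is then a combination of products, over the sites, of expressions
\begin{equation}\label{product}
\prod_{j=2}^n\ \det_{i,i'<j}f_{i'}(x_{ij}),\qquad
x_{1j}<\dots<x_{j-1,j}<\ell_j .
\end{equation}
Such an expression vanishes unless $x_{ij}\ge\ell_i$ for all $i<j$, so only
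finitely many are non-zero. We reduce them to patterns by a flagged version of
the classical straightening argument.

If a non-zero expression \eqref{product} does not come from a pattern, then
$x_{ij}>x_{i,j+1}$ for some $i<j<n$. Let brackets denote the $j\times j$ minors
of $(f_1,\dots,f_j)$. The product of the factors $j$ and $j+1$ in
\eqref{product} is
\[
[x_{1j},\dots,x_{j-1,j},\ell_j]\;[x_{1,j+1},\dots,x_{j,j+1}] .
\]
Its antisymmetrization in the $j+1$ points
\[
x_{1,j+1}<\dots<x_{i,j+1}<x_{ij}<\dots<x_{j-1,j}<\ell_j
\]
vanishes. The terms in which $\ell_j$ leaves the first minor are zero, since
$f_j$ then vanishes at all its arguments. So \eqref{product} is a combination
of expressions of the same type, in which $\sum_ix_{ij}$ is smaller and the
factors with index less than $j$ are unchanged. Lexicographic induction on
these sums reduces \eqref{product} to patterns.

Thus $\Phi$ and $\Phi_\kappa$ belong to
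$\operatorname{span}\{X_\bh(f)\}\otimes\mathbb C[g]$. The reflection
$(x,y,i,j)\mapsto(-y,-x,n+1-j,n+1-i)$ exchanges the roles of $f$ and $g$, so
they also belong to $\mathbb C[f]\otimes\operatorname{span}\{Y_\bk(g)\}$. The
intersection of these two spaces is spanned by the $X_\bh(f)Y_\bk(g)$.

Write $\Phi=\sum\cM'_{\bk,\bh}X_\bh(f)Y_\bk(g)$. By multilinearity we also have
$\Phi=\sum_{x,y}\Delta(x,y)\prod_pf^a_i(x_p)g^a_j(y_p)$. Two non-zero monomials
$\prod_pf^a_i(x_p)$ coincide exactly when their arrays lie in one $S_I$-orbit,
and likewise for $g$ and $S_J$. Comparing the coefficients of
$\prod_pf^a_i(x_p(\bh))\,g^a_j(y_p(\bk))$ gives
$\widehat\cM=\tilde U\cM'U$. Hence $\cM'=\cM$. \qed

\section{Proof of Theorem \ref{thm:paths}}\label{app:paths}

\subsection{The choice \eqref{canonical} is adapted}

Write $x=x(\bq)$ and $m=m_p$. The $m$ omitted columns lie below $y_{ij}$, and
the $m$ omitted rows lie above $x_{ij}$. Counting gives $\iota(v)=v+m$ for
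$x_{i,j-1}\le v<x_{i+1,j}$. For $1\le r<m$ it gives $\iota(v)=v+r$ on the two
ranges
\[
x_{i,i+r-1}\le v<x_{i,i+r},\qquad x_{j-r,j}<v<x_{j-r+1,j}.
\]
These ranges cover $\cR_p$. By \eqref{interlace}, the only zero of
$\pi^\bq_r$ with $x_{s,s+r-1}\le v<x_{s+1,s+r}$ is $x_{s,s+r}$. So the ranges
with $r<m$ contain no zero of $\pi^\bq_r$, and the only zero of $\pi_m^\bq$ in
the central range is $x_{ij}$.

\subsection{The overlaps as a sum of residues}

Since $\cN$ does not depend on the twist, we may take
$\chi_m=\delta^{m^2}e^{\mathrm i\theta_m}$ with $\delta$ small, and
$\chi_0=1$. Fix $\bq$. Let $f,g$ be the values of $\mathsf f,\mathsf g$ under
the character $\bq$ of Proposition \ref{prop:GT}. Write $X_\bh[\bq]$,
$Y_\bk[\bq]$ and $\Phi[\bq]$ for $X_\bh(f)$, $Y_\bk(g)$ and $\Phi(f,g)$.

Now regard the $t_\kappa$ as complex variables, parametrized by
$\tau_m(u)=\chi_m\prod_{m_p=m}(u-\zeta_p)$. Let $\zeta$ range over a small
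polydisc centred at $x(\bq)$, with radius independent of $\delta$ and
distinguished boundary $\Gamma_\bq$. Let $W_p$ be the submatrix of $\cO$ with
rows $\cR_p$ and columns $\cC_p$.

The entry $(x,y)$ of $W_p$ is $O(\delta^{(y-x)^2})$. Among the bijections
$\cR_p\to\cC_p$, the increasing one is the unique minimizer of $\sum(y-x)^2$.
Since the choice is adapted,
\[
\det W_p\Big/\prod_{v\in\cR_p}\chi_{\iota(v)-v}
=(\zeta_p-x_p(\bq))\,u_p(\zeta)+O(\delta),
\]
where $u_p$ is independent of $\delta$ and has no zero in the polydisc. We
apply the multidimensional Rouch\'e principle \cite{AY}. For small $\delta$,
the functions $\det W_p$ have exactly one common zero in the polydisc, and
their Jacobian does not vanish there. Moreover, the integral over $\Gamma_\bq$
of a holomorphic form divided by $\prod_p\det W_p$ is given by the local
residue at that point.

This point is the character $\bq$. Indeed, that character lies in the polydisc.
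At it, choose a non-trivial combination
$\phi_p=\sum_{s=i}^j\alpha_{p,s}f_s$ that vanishes at the $m_p$ points omitted
from $\cR_p$. Choose likewise $\psi_p=\sum_{s=i}^j\beta_{p,s}g_s$, vanishing at
the points omitted from $\cC_p$. By \eqref{Baxter}, these restrict to non-zero
left and right null vectors of $W_p$.

At this point, therefore,
$\operatorname{adj}W_p(y,x)=\gamma_p\psi_p(y)\phi_p(x)$ for some constant
$\gamma_p$, and
\[
\frac{\partial\det W_p}{\partial t_\kappa}=\gamma_p\,\phi_p\cO_\kappa\psi_p
=\gamma_p\sum_{i\le i'<j'\le j}\alpha_{p,i'}\,\beta_{p,j'}\;f_{i'}\cO_\kappa g_{j'} .
\]
The Jacobian is thus $\Phi[\bq]\prod_p\gamma_p\alpha_{p,i}\beta_{p,j}$. All
these factors must be non-zero, and we normalize
$\alpha_{p,i}=\beta_{p,j}=1$. For $x_p\in\cR_p$ and $y_p\in\cC_p$ we obtain
\[
\oint_{\Gamma_\bq}\prod_\kappa\frac{dt_\kappa}{2\pi\mathrm i}\,
\prod_pW_p^{-1}(y_p,x_p)=\frac{\prod_p\phi_p(x_p)\,\psi_p(y_p)}{\Phi[\bq]} .
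\]
If $W_p^{-1}$ is extended by zero, this holds for all $x_p<\ell_j$ and
$y_p>\ell_i$. On $x<\ell_j$, the functions $\phi_{(a,i,j)}$ with $i<j$ are
unitriangular combinations of $f_1,\dots,f_{j-1}$. The analogous statement
holds for the $\psi_p$. Antisymmetrizing, we get
\begin{equation}\label{local}
\frac{X_\bh[\bq]\,Y_\bk[\bq]}{\Phi[\bq]}=\sum_{\sigma\in S_J,\,\sigma'\in S_I}
\sgn\sigma\,\sgn\sigma'\oint_{\Gamma_\bq}\prod_\kappa\frac{dt_\kappa}{2\pi\mathrm i}\,
\prod_pW_p^{-1}\big(y_{\sigma'(p)}(\bk),x_{\sigma(p)}(\bh)\big).
\end{equation}

Applying a pair of characters to \eqref{Bezout}, and using \eqref{expansion},
gives
$\sum_{\bh,\bk}Y_\bk[\bq']\,\cM_{\bk,\bh}\,X_\bh[\bq]=\delta_{\bq,\bq'}\Phi[\bq]$.
Inverting this identity of square matrices yields
\begin{equation}\label{spectral}
\cN_{\bh,\bk}=\sum_\bq\frac{X_\bh[\bq]\,Y_\bk[\bq]}{\Phi[\bq]} .
\end{equation}

\subsection{The constant term in the twist}

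On $\Gamma_\bq$, expand $W_p^{-1}$ around the entries $(v,\iota(v))$. The
Neumann series is \eqref{G}, except that $\tau_0$ and $\tau_n$ may now occur in
the numerators.

Give $\tau_m(v)$ the weight $m^2$. By the minimizing property of $\iota$, each
simple closed loop of a path adds at least $1$ to its weight. Erasing loops
shows that a path with $s$ steps has weight at least
$s/|\cR_p|-\mathrm{const}$. The number of such paths, and their size apart from
the power of $\delta$, grow at most exponentially in $s$. So for small $\delta$
the series converges uniformly in $\zeta\in\Gamma_\bq$ and in $\theta$. Also,
only finitely many families of paths have a given total weight.

The Jacobian of the change of variables at level $m$ is
\[
\det\big[\partial t_{m,c}/\partial\zeta_p\big]
=(-\chi_m)^{d_m}\det\big[\zeta_p^{\,d_m-s}\big]_{m_p=m,\ 1\le s\le d_m}.
\]
Hence the integral of a monomial $\mu=\prod\tau_m(v)^{e_m(v)}$ depends on the
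twist only through the factor $\prod_{m=1}^n\chi_m^{\,d_m+\sum_ve_m(v)}$.

Insert \eqref{local} into \eqref{spectral} and average over
$\theta_1,\dots,\theta_n$. The left-hand side is unchanged. On the right, only
the monomials with $\sum_ve_m(v)=-d_m$ for $1\le m\le n$ survive. They do not
contain $\tau_n$, since $d_n=0$ and $e_n\ge0$. They do not contain $\tau_0$
either, since $e_0\ge0$ and the exponents of every monomial sum to
$-\sum_{m\ge1}d_m$. They all have the same weight, so there are finitely many.

For such a monomial and each level $m$,
\[
(-\chi_m)^{d_m}\prod_v\tau_m(v)^{e_m(v)}=\prod_{m_p=m}\rho_m(\zeta_p).
\]
Integrating row by row in $\det[\zeta_p^{\,d_m-s}]$ gives $[\mu]_\bq$. This
proves \eqref{pathformula}. \qed

\section{Non-vanishing of the Izergin determinant}\label{app:nonzero}

Let $z$ and $w$ be as in Theorem \ref{thm:gl3}, and put
$\varphi(u)=1/(u(u+1))$. We show, by induction on the number of sites, that the
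rectangular matrix $[\varphi(z-w)]$ formed from the points of any set of sites
has maximal rank for generic inhomogeneities.

\emph{One site.} Take $\xi=0$. We have
$\varphi(z-w)=\int_z^{z+1}(\zeta-w)^{-2}d\zeta$. By \eqref{chain}, all the $w$
lie outside the real segment from $\min z$ to $\max z+1$. By Borchardt's
identity, each square minor is the integral, over $z_s<\zeta_s<z_s+1$, of
\[
\det\big[(\zeta_s-w_t)^{-2}\big]
=\det\big[(\zeta_s-w_t)^{-1}\big]\,\operatorname{per}\big[(\zeta_s-w_t)^{-1}\big].
\]
The Cauchy determinant does not vanish on this box. Neither does the permanent,
since each column has constant sign. So every minor is non-zero.

\emph{Adding a site.} Split the sites into two groups for which the claim
holds, and translate the second group by $T\to\infty$. The diagonal blocks
$Q_1,Q_2$ of the matrix are constant and of maximal rank. The off-diagonal
blocks are $O(T^{-2})$. If $Q_1$ and $Q_2$ are both injective, or both
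surjective, we are done. Otherwise we may number the groups so that $Q_1$ is
surjective and $Q_2$ is injective.

Choose a basis $c^\mu$ of the left kernel of $Q_2$, labelled by distinct
integers $\mu\ge0$, such that $\sum_zc^\mu_zz^s=\delta_{s,\mu}$ for $s\le\mu$.
This is possible by Gaussian elimination, since the $z$ are distinct. Choose
likewise a basis $\tilde c^{\,\nu}$ of the kernel of $Q_1$, using the moments
in $w$. Complete these to bases of the rows of the second group and of the
columns of the first.

The rows and columns other than the $c^\mu$ and $\tilde c^{\,\nu}$ form a
square block with an invertible limit. The entries of row $c^\mu$ are
$O(T^{-2-\mu})$, and those of column $\tilde c^{\,\nu}$ are $O(T^{-2-\nu})$.
So the Schur complement of this block has the entries
\[
\sum_{z,w}c^\mu_z\,\tilde c^{\,\nu}_w\,\varphi(T+z-w)+O(T^{-4-\mu-\nu})
=(-1)^\mu\frac{(\mu+\nu+1)!}{\mu!\,\nu!}\,T^{-2-\mu-\nu}\big(1+O(T^{-1})\big).
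\]
All minors of $(\mu+\nu+1)!=\int_0^\infty s^{\mu}s^{\nu}\,se^{-s}ds$ are
positive, by the integral Cauchy--Binet formula and the positivity of
generalized Vandermonde determinants. Hence the Schur complement, and with it
the whole matrix, has maximal rank for large $T$. \qed

\end{document}
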